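\documentclass[a4paper,12pt,reqno]{amsart}

\usepackage{amssymb,mathtools,mathrsfs}
\usepackage[centering]{geometry}
\usepackage{tikz-cd}
\usepackage[colorlinks]{hyperref}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ev}{ev}
\newcommand{\reg}{\mathrm{reg}}

\newcommand{\sE}{\mathscr{E}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sT}{\mathscr{T}}
\newcommand{\sV}{\mathscr{V}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
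\numberwithin{equation}{section}

\title[A short proof of the Kawamata--Miyaoka type inequality]{A short proof of the Kawamata--Miyaoka type inequality in Picard number one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a $\bQ$-factorial canonical Fano variety of dimension $n\geq 2$ and Picard number one which is smooth in codimension two. We give a short proof of the inequality
\[
c_1(X)^n<4c_2(X)\cdot c_1(X)^{n-2}
\]
of H.~Liu and J.~Liu. A single residue computation bounds the slopes of the tangent sheaf from both sides. Apart from basic algebraic geometry, we use only the Bogomolov--Gieseker inequality and the semi-stability of tensor products.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

All varieties in this paper are defined over $\bC$. By a \emph{$\bQ$-Fano variety} we mean a normal $\bQ$-factorial projective variety $X$ with $-K_X$ ample, and $\rho(X)$ stands for its Picard number.

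A \emph{Kawamata--Miyaoka type inequality} bounds the degree $c_1(X)^n$ by a multiple of $c_2(X)\cdot c_1(X)^{n-2}$, where $n=\dim X$. Together with the Riemann--Roch formula, such a bound strongly restricts the numerical invariants of $X$. Kawamata obtained one in his work on the boundedness of terminal $\bQ$-Fano threefolds of Picard number one \cite{Kaw92}. An explicit bound for Fano manifolds of Picard number one was given in \cite{Liu19}, and a non-explicit one for terminal weak Fano varieties in \cite{IJL25}. Our aim is to give a simple proof of the main theorem of \cite{LL23}.

\begin{thm}[{\cite[Theorem 1.1]{LL23}}]\label{t.main}
Let $X$ be a $\bQ$-Fano variety of dimension $n\geq 2$ with $\rho(X)=1$. If $X$ has canonical singularities and is smooth in codimension two, then
\[
c_1(X)^n<4c_2(X)\cdot c_1(X)^{n-2}.
\]
\end{thm}

Normalise degrees so that the tangent sheaf $\sT_X$ has degree one. By an argument going back to Miyaoka \cite{Miy87}, the theorem reduces to the two estimates
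\begin{equation}\label{e.slopes}
\mu_{\min}(\sT_X)>0\qquad\text{and}\qquad \mu_{\max}(\sT_X)\leq \frac12.
\end{equation}
In \cite{LL23} they have separate proofs. The first is deduced from Ou's generic nefness theorem \cite{Ou23}, the rational connectedness of klt Fano varieties \cite{Zha06}, and the vanishing of reflexive forms on such varieties \cite{GKKP11}. The second uses the first, the rationality of the leaves of a positive rank one foliation \cite{BM16,CP19}, and Druel's theorem that the general log leaf of an algebraically integrable Fano foliation is not klt \cite{Dru17}.

Jiang, Liu and Liu later extended Theorem \ref{t.main} to $\epsilon$-lc singularities \cite{JLL25}. They replaced Druel's theorem by a local statement about exceptional divisors on the family of leaves \cite[Proposition 3.5]{JLL25}. That statement is derived from the proof of \cite[Proposition 4.17]{Dru21} by an induction on the rank and a cyclic covering argument. H.~Liu has since obtained inequalities for arbitrary Picard number \cite{Liu25,Liu26}. These proofs all still depend on Ou's theorem and on the rationality of leaves, and for the strict positivity of $\mu_{\min}(\sT_X)$ they refer to \cite[Proposition 3.6]{LL23}.

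We obtain both estimates in \eqref{e.slopes} from one lemma. A proper term of the Harder--Narasimhan filtration of $\sT_X$ with positive slopes is the foliation defined by some rational functions $z_1,\dots,z_p$. As $\rho(X)=1$, its leaves meet the poles of $z_1$. Let $h$ be a local equation for a multiple of a polar component. Then
\[
\frac{dh}{h}\wedge dz_1\wedge\dots\wedge dz_p
\]
has locally no worse poles on $X$ than $dz_1\wedge\dots\wedge dz_p$, but it acquires a pole when the leaves are pulled apart. Comparing this pole with the discrepancies of $X$ bounds the degree of the normal sheaf of the foliation from below, and both estimates follow.

None of the theorems quoted in the discussion of earlier proofs is needed, and we use no vanishing theorem, positivity of direct images or bend-and-break. From the theory of foliations we need only the existence of the functions $z_i$. This is the algebraicity criterion of Bost and Bogomolov--McQuillan, and we prove it in \S\,\ref{s.foliations} by counting jets.

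The statement of our lemma, Lemma \ref{l.residue}, is a reformulation of \cite[Proposition 3.5]{JLL25} for $\bQ$-factorial varieties. To our knowledge, the new points are its proof by a residue and its use to get the first estimate in \eqref{e.slopes}. We do not treat the sharper constants for terminal threefolds found in \cite{LL23,LL25,Liu26}.

\section{Preliminaries}

We follow \cite{KM98} for singularities. In particular, $a(E,X)$ is the discrepancy of a prime divisor $E$ over $X$, and $X$ is canonical if all these numbers are non-negative. In this section $X$ is a normal projective variety of dimension $n\geq 2$ and $H$ is an ample $\bQ$-Cartier divisor on $X$.

\subsection{Slopes and semi-stability}

For a non-zero torsion free coherent sheaf $\sE$ on $X$, put
\[
\deg\sE\coloneqq\frac{c_1(\sE)\cdot H^{n-1}}{H^n}\qquad\text{and}\qquad \mu(\sE)\coloneqq\frac{\deg \sE}{\rank \sE}.
\]
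The largest and smallest slopes of the graded pieces of the Harder--Narasimhan filtration of $\sE$ are denoted by $\mu_{\max}(\sE)$ and $\mu_{\min}(\sE)$. Every morphism $\sE\to\sE'$ vanishes if $\mu_{\min}(\sE)>\mu_{\max}(\sE')$. These notions ignore closed subsets of codimension at least two, so we also apply them to sheaves defined only outside such a subset.

If $X$ is smooth in codimension two, the classes $c_1(\sE)^2$ and $c_2(\sE)$ are computed on the smooth locus $X_{\reg}$ and extended by taking closures. The class $c_1^2-2c_2=2\operatorname{ch}_2$ is additive in short exact sequences. We write $c_i(X)$ for $c_i(\sT_X)$.

We will use two textbook results.

\begin{thm}[{\cite[Theorem 3.1.4]{HL10}}]\label{t.tensor}
The tensor product of two semi-stable sheaves on $X$, taken modulo torsion, is semi-stable. Consequently $\mu_{\max}$ and $\mu_{\min}$ are additive under tensor products modulo torsion.
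\end{thm}

\begin{thm}[Bogomolov--Gieseker inequality]\label{t.BG}
If $X$ is smooth in codimension two and $\sE$ is a semi-stable torsion free sheaf of rank $r$, then
\[
\bigl(c_1(\sE)^2-2c_2(\sE)\bigr)\cdot H^{n-2}\leq \frac1r\,c_1(\sE)^2\cdot H^{n-2}.
\]
\end{thm}

This is \cite[Theorem 3.4.1]{HL10} applied on a general complete intersection surface of high degree. Such a surface lies in $X_{\reg}$, and $\sE$ remains semi-stable on it by \cite[Theorem 7.1.1]{HL10}.

\subsection{Foliations and first integrals}\label{s.foliations}

\begin{defn}
A foliation of rank $r$ on $X$, where $0<r<n$, is a saturated subsheaf $\sF\subset\sT_X$ of rank $r$ with $[\sF,\sF]\subset\sF$. A first integral of $\sF$ is a rational function killed by all local sections of $\sF$. We call $\sF$ algebraically integrable if it has $n-r$ algebraically independent first integrals.
\end{defn}

The following criterion is due to Bost \cite{Bos01} and Bogomolov--McQuillan \cite{BM16}; see also \cite{CP19}. A reader who knows it may go directly to \S\,\ref{s.KM}. The proof below combines the usual count of jets along the leaves with the classical Wronskian argument of differential algebra. For related slope estimates on sheaves of differential operators, see \cite{RC00}.

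\begin{prop}\label{p.algebraic}
A foliation $\sF$ on $X$ with $\mu_{\min}(\sF)>0$ is algebraically integrable.
\end{prop}

\begin{proof}
Let $r$ be the rank of $\sF$ and let $k\subset\bC(X)$ be its field of first integrals. Fix a hyperplane section $A$ of $X$, and for $m\geq1$ put $V\coloneqq H^0(X,\sO_X(mA))\subset\bC(X)$. It suffices to show that the $k$-span of $V$ in $\bC(X)$ has dimension $O(m^r)$ over $k$. Indeed, $V$ contains all monomials of degree at most $m$ in the affine coordinates of $X\setminus A$. So no $r+1$ of these coordinates can then be algebraically independent over $k$, and $k$ has transcendence degree at least $n-r$.

We work on the open subset of $X_{\reg}$ where $\sF$ is a subbundle of $\sT_X$; its complement in $X$ has codimension at least two. Vector fields act on $\sV_0\coloneqq V\otimes_{\bC}\sO$ through the second factor. Let $\ev\colon \sV_0\to\sO(mA)$ be the evaluation map. Let $\sV_j\subset\sV_0$ consist of the local sections $s$ such that
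\[
\ev(\partial_1\cdots\partial_i s)=0\quad\text{for all $0\leq i<j$ and all local sections $\partial_1,\dots,\partial_i$ of $\sF$}.
\]
For $s\in \sV_j$, the expression $\ev(\partial_1\cdots\partial_js)$ is $\sO$-linear in $s$ and in each $\partial_i$ by the Leibniz rule. It is symmetric in the $\partial_i$ because $[\sF,\sF]\subset\sF$. Hence the $\sV_j$ are coherent and there are injections
\[
\sV_j/\sV_{j+1}\hookrightarrow(\Sym^j\sF)^*\otimes\sO(mA)\subset(\sF^*)^{\otimes j}\otimes\sO(mA).
\]
Write $q_j$ for the rank of $\sV_j/\sV_{j+1}$. Using Theorem \ref{t.tensor}, we get
\[
q_j\leq\binom{j+r-1}{r-1}\quad\text{and}\quad \deg(\sV_j/\sV_{j+1})\leq q_j\bigl(m\deg\sO(A)-j\mu_{\min}(\sF)\bigr).
\]

As its graded pieces are torsion free, the filtration stabilises at a subsheaf $\sV_\infty$. The quotient $\sV_0/\sV_\infty$ has rank $q\coloneqq\sum q_j$. It is globally generated, so its degree is non-negative. This gives $\sum jq_j\leq cmq$, where $c\coloneqq\deg\sO(A)/\mu_{\min}(\sF)$. Thus the indices $j>2cm$ contribute at most $q/2$ to $\sum q_j$, and
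\[
q\leq2\sum_{j\leq2cm}\binom{j+r-1}{r-1}=O(m^r).
\]

Finally, fix a basis of $V$ and take the reduced echelon basis of the generic fibre of $\sV_\infty$ in $V\otimes_{\bC}\bC(X)$. Let $s$ be one of its vectors and let $\partial$ be a local section of $\sF$. Then $\partial s$ lies in the same generic fibre and has zero entries in all pivot positions, so $\partial s=0$. Hence the echelon basis lies in $V\otimes_{\bC}k$. It is killed by $\ev$, so the image of $V\otimes_{\bC}k\to\bC(X)$ has dimension at most $q$ over $k$, as required.
\end{proof}

\section{Kawamata--Miyaoka type inequality}\label{s.KM}

\subsection{A residue computation}

Let $X$ be a normal $\bQ$-factorial projective variety of dimension $n$, and let $\sF$ be an algebraically integrable foliation of rank $r$ on $X$. Put $p\coloneqq n-r$, choose algebraically independent first integrals $z_1,\dots,z_p$, and set
\[
\omega\coloneqq dz_1\wedge\dots\wedge dz_p\qquad\text{and}\qquad N\coloneqq-\Div_X(\omega).
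\]
Here the order of a rational form along a prime divisor is the least order of its coefficients in a local frame at the generic point of that divisor. Outside a subset of codimension two, $\det(\sT_X/\sF)^*$ is a line subbundle of $\Omega_X^p$, and $\omega$ is a non-zero rational section of it. Hence $N$ represents the class
\[
c_1(\sT_X/\sF)=c_1(X)-c_1(\sF).
\]

Let $U$ be the normalisation of the closure of the graph of the dominant rational map $(z_1,\dots,z_p)\colon X\dashrightarrow(\bP^1)^p$, with its two projections
\[
\begin{tikzcd}[row sep=large,column sep=large]
U\arrow[r,"\nu"]\arrow[d,"\pi"']&X\\
(\bP^1)^p&
\end{tikzcd}
\]
The morphism $\nu$ is birational and $(\nu,\pi)\colon U\to X\times(\bP^1)^p$ is finite. A prime divisor on $U$ is called \emph{horizontal} if it dominates $(\bP^1)^p$, and \emph{vertical} otherwise. At the generic point of a horizontal divisor the $z_i$ are regular, and their restrictions to the divisor are algebraically independent. In particular, $\omega$ and the $z_i$ have order zero along every horizontal divisor.

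\begin{lem}[{cf.\ \cite[Proposition 3.5]{JLL25}}]\label{l.residue}
Every horizontal $\nu$-exceptional prime divisor $E$ on $U$ satisfies
\[
\mult_E\nu^*N\geq1+a(E,X).
\]
\end{lem}

\begin{proof}
Let $\xi$ be the generic point of $\nu(E)$. As $\nu$ is not an isomorphism over $\xi$, one of the $z_i$, say $z_1$, is not regular at $\xi$. By normality, $z_1$ has a pole, of some order $b>0$, along a prime divisor $D$ through $\xi$. By $\bQ$-factoriality, there are $h\in\sO_{X,\xi}$ and an integer $c>0$ with $\Div_X(h)=cD$ near $\xi$.

Since $(\nu,\pi)$ is finite, $\bC(E)$ is algebraic over the subfield generated by the restrictions of the $z_i$ and of the elements of $\sO_{X,\xi}$. So we can choose $f_1,\dots,f_{r-1}\in\sO_{X,\xi}$ such that $z_1,\dots,z_p,f_1,\dots,f_{r-1}$ restrict to a transcendence basis of $\bC(E)$. Consider the rational $n$-form
\[
\eta\coloneqq\frac{dh}{h}\wedge\omega\wedge df_1\wedge\dots\wedge df_{r-1}.
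\]
It has at most a simple pole along $E$, with residue
\[
\ord_E(h)\cdot(\omega\wedge df_1\wedge\dots\wedge df_{r-1})|_E.
\]
This is non-zero, because $h$ vanishes along $E$ and by the choice of the $f_i$. Thus $\ord_E\eta=-1$.

On the other hand, $\ord_P\eta\geq\ord_P\omega$ for every prime divisor $P$ of $X$ through $\xi$. For $P\neq D$ this holds because $dh/h$ and the $df_i$ are regular at the generic point of $P$. At the generic point of $D$, the function $u\coloneqq h^bz_1^c$ is a unit, and $dz_1\wedge\omega=0$ gives
\[
\frac{dh}{h}\wedge\omega=\frac1b\,\frac{du}{u}\wedge\omega.
\]
So it also holds for $P=D$. Hence $\Div_X(\eta)\geq-N$ near $\xi$. Computing the discrepancy with the form $\eta$, we obtain
\[
a(E,X)=\ord_E\eta-\mult_E\nu^*\Div_X(\eta)\leq-1+\mult_E\nu^*N.\qedhere
\]
\end{proof}

We now intersect this inequality with a curve in a general fibre of $\pi$.

\begin{prop}\label{p.normal}
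Let $X$ be a normal $\bQ$-factorial projective variety with canonical singularities and $\rho(X)=1$, and let $\sF$ be an algebraically integrable foliation on $X$. Then $c_1(\sT_X/\sF)$ is ample. If $\sF$ has rank one, then $c_1(X)-2c_1(\sF)$ is nef.
\end{prop}

\begin{proof}
Keep the notation above. Let $E_i$ be the horizontal $\nu$-exceptional prime divisors and put $a_i\coloneqq a(E_i,X)\geq0$. Let $B$ be the divisor of poles of $z_1$ on $X$. Since $z_1$ and $\omega$ have order zero along horizontal divisors, every component of $\nu^*B$, of $\nu^*N$ and of the exceptional divisor $K_U-\nu^*K_X$ is either vertical or one of the $E_i$.

A general fibre of $\pi$ has pure dimension $r$ and misses these finitely many vertical components. It meets each $E_i$ in dimension at most $r-1$, and the singular locus of the normal variety $U$ in dimension at most $r-2$. Cut the fibre by $r-1$ general very ample divisors and let $C$ be an irreducible component of the resulting curve. Then $C$ lies in $U_{\reg}$ and in no $E_i$, so the numbers $e_i\coloneqq E_i\cdot C$ are non-negative integers. Moreover $\nu(C)$ is a curve, because $(\nu,\pi)$ is finite.

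The divisor $B$ is effective and non-zero, hence ample as $\rho(X)=1$. So
\[
\sum(\mult_{E_i}\nu^*B)\,e_i=\nu^*B\cdot C>0,
\]
and therefore $\sum e_i\geq1$. Lemma \ref{l.residue} now gives
\begin{equation}\label{e.normal}
\nu^*N\cdot C\geq\sum(1+a_i)e_i\geq1.
\end{equation}
As $\rho(X)=1$, it follows that $N$ is ample.

Suppose that $r=1$. Then $C$ is a component of a general fibre of $\pi$. By generic smoothness it is a smooth curve with trivial normal bundle, so $-K_U\cdot C=2-2g(C)\leq2$. Thus $-\nu^*K_X\cdot C\leq2+\sum a_ie_i$. Subtracting the first inequality of \eqref{e.normal}, we get
\begin{equation}\label{e.tangent}
\nu^*c_1(\sF)\cdot C\leq2-\sum e_i\leq1.
\end{equation}
So $c_1(X)-2c_1(\sF)=N-c_1(\sF)$ has non-negative degree on $\nu(C)$, and it is nef as $\rho(X)=1$.
\end{proof}

\begin{example}[{cf.\ \cite[Example 3.9]{LL23}}]
Let $X=\bP(1,\dots,1,m)$ with coordinates $x_0,\dots,x_n$, and let $\sF$ be the rank one foliation defined by $z_i=x_i/x_0$ for $0<i<n$. Then $N=n\{x_0=0\}$. The divisor $E$ obtained by blowing up the vertex satisfies
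\[
\mult_E\nu^*N=\frac nm=1+a(E,X),
\]
so Lemma \ref{l.residue} is sharp. The class $c_1(X)-2c_1(\sF)$ is that of $\sO_X(n-m)$. It is nef exactly when $m\leq n$, that is, exactly when $X$ is canonical.
\end{example}

\subsection{Proof of Theorem \ref{t.main}}

\begin{proof}[Proof of Theorem \ref{t.main}]
If $n=2$, then $X$ is a smooth del Pezzo surface with $\rho(X)=1$. So $X\cong\bP^2$ and the inequality reads $9<12$.

Assume that $n\geq3$ and take $H\coloneqq-K_X$. Let
\[
0=\sF_0\subsetneq\sF_1\subsetneq\dots\subsetneq\sF_l=\sT_X
\]
be the Harder--Narasimhan filtration. Its graded pieces $\sG_i\coloneqq\sF_i/\sF_{i-1}$ have ranks $r_i$ and slopes $\mu_1>\dots>\mu_l$. As $\rho(X)=1$, we have
\[
c_1(\sG_i)\equiv r_i\mu_iH\qquad\text{and}\qquad\sum r_i\mu_i=1.
\]
In particular, $\mu_1\geq1/n\geq\mu_l$.

Suppose that $1\leq i<l$ and $\mu_i>0$. The Lie bracket induces an $\sO_X$-linear map $\sF_i\otimes\sF_i\to\sT_X/\sF_i$, which vanishes by Theorem \ref{t.tensor} because $2\mu_i>\mu_{i+1}$. So $\sF_i$ is a foliation with $\mu_{\min}(\sF_i)=\mu_i>0$. It is algebraically integrable by Proposition \ref{p.algebraic}, and Proposition \ref{p.normal} applies to it.

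If $\mu_l\leq0$, take the largest $i$ with $\mu_i>0$. Then $\deg(\sT_X/\sF_i)\leq0$, contrary to Proposition \ref{p.normal}. Hence all the $\mu_i$ are positive. It follows that $r_1\mu_1\leq1$, so $\mu_1\leq1/2$ if $r_1\geq2$. If $r_1=1$, then $l\geq2$, and Proposition \ref{p.normal} applied to $\sF_1$ again gives $\mu_1\leq1/2$.

Thus $0<\mu_i\leq1/2$ for all $i$, and $\mu_l\leq1/n<1/2$. Adding the inequalities of Theorem \ref{t.BG} for the $\sG_i$, we obtain
\[
H^n-2c_2(X)\cdot H^{n-2}\leq\sum r_i\mu_i^2\,H^n<\frac12\sum r_i\mu_i\,H^n=\frac12H^n.
\]
Therefore $H^n<4c_2(X)\cdot H^{n-2}$.
\end{proof}

\begin{rem}
\begin{enumerate}
\item Let $\sF_U$ be the foliation induced by $\sF$ on $U$, and write $K_{\sF_U}+\Delta\sim_{\bQ}\nu^*K_{\sF}$ with $\Delta$ exceptional, where $K_{\sF}=K_X+N$. The coefficient in $\Delta$ of a horizontal exceptional divisor $E$ is $\mult_E\nu^*N-a(E,X)$. So Lemma \ref{l.residue} says that this coefficient is at least one, which is how the result is stated in \cite[Proposition 3.5]{JLL25}; see also \cite[\S\,5]{CS23}. The degree count leading to \eqref{e.tangent} is that of \cite[Proposition 3.8]{LL23} and \cite[Proposition 3.6]{JLL25}, except that we do not need to know that $C$ is rational.

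\item In Proposition \ref{p.normal}, the assumption on the singularities is used only for the last inequality of \eqref{e.normal}. Suppose instead that $1+a(E,X)\geq\epsilon>0$ for all exceptional divisors $E$ over $X$. Then $\nu^*N\cdot C\geq\epsilon$, and \eqref{e.tangent} is unchanged. So $N$ is still ample, and $c_1(X)-(1+\epsilon)c_1(\sF)$ is nef if $\sF$ has rank one. With Proposition \ref{p.algebraic}, this recovers \cite[Proposition 3.6]{JLL25}. If $X$ is terminal of Gorenstein index $r_X$, one may take $\epsilon=1+1/r_X$, which recovers the terminal case of \cite[Proposition 3.8]{LL23}.
\end{enumerate}
\end{rem}

\end{document}
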